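\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\FN}{F_N}
\DeclareMathOperator{\Curr}{Curr}
\newcommand{\PCurr}{\mathbb{P}\mathrm{Curr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\supp}{supp}
\newcommand{\wt}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Atoroidal north-south dynamics from bounded orbits of currents}
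\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Uyanik's theorem that every atoroidal element of $\Out(\FN)$ has generalized north-south dynamics on projectivized geodesic currents. We define the simplex of attraction by boundedness of backward orbits. The theorem then follows from one counting inequality on an ordinary relative train track, together with compactness. We also give a new proof of its application to purely atoroidal free subgroups with hyperbolic extension.
\end{abstract}

\maketitle

\section{Introduction}

Fix a free group $\FN$ with $N\ge3$. The preimage $E_\Gamma<\Aut(\FN)$ of a subgroup $\Gamma<\Out(\FN)$ fits into an exact sequence
\[
1\longrightarrow \FN\longrightarrow E_\Gamma\longrightarrow\Gamma\longrightarrow1,
\]
and one would like to recognize the subgroups for which $E_\Gamma$ is hyperbolic. For an infinite cyclic group $\langle\varphi\rangle$ the answer is due to Bestvina--Feighn \cite{BF} and Brinkmann \cite{Br}: $\varphi$ must be \emph{atoroidal}, that is, have no nontrivial periodic conjugacy class, and this suffices. Larger examples were built from fully irreducible elements in \cite{BFH97,KL,DT}. Uyanik \cite{U} dropped irreducibility and obtained the following alternative. We write $\IA_N(\ZZ/3)$ for the finite index subgroup of $\Out(\FN)$ acting trivially on $H_1(\FN;\ZZ/3)$.

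\begin{theorem}\label{alternative}
Suppose that $\calH<\Out(\FN)$ has an atoroidal element, and put $\calH_0=\calH\cap\IA_N(\ZZ/3)$. Then at least one of the following holds.
\begin{enumerate}
\item The group $\calH_0$ has virtually cyclic image in $\Out(A)$ for some minimal nontrivial $\calH_0$-invariant free factor $A$.
\item The group $\calH$ has a free subgroup $\Gamma$ of rank two whose nontrivial elements are atoroidal and for which $E_\Gamma$ is hyperbolic.
\end{enumerate}
\end{theorem}

\begin{remark}
Free factors are considered up to conjugacy, and $A=\FN$ is allowed. Passing to $\calH_0$ is the standing convention of \cite[Section 4]{U}, which we have written into the statement. For a converse see \cite[Theorem B]{CU}, and for related criteria in terms of laminations see \cite{Gh,GG}.
\end{remark}

The alternative rests on the dynamical theorem of \cite{U}, which is our main concern. Let $|\mu|$ be the length of a geodesic current $\mu$ in a marked graph. Put
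\[
C_\pm=C_\pm(\varphi)=\Big\{\mu\in\Curr(\FN)\;:\;\sup_{n\ge0}|\varphi^{\mp n}\mu|<\infty\Big\},
\]
and let $\Delta_\pm=\Delta_\pm(\varphi)$ be the image of $C_\pm\setminus\{0\}$ in $\PCurr(\FN)$.

\begin{theorem}\label{dynamics}
For every atoroidal $\varphi\in\Out(\FN)$, the sets $\Delta_+$ and $\Delta_-$ are disjoint, nonempty, $\varphi$-invariant, finite-dimensional simplices with ergodic vertices. If $K\subset\PCurr(\FN)\setminus\Delta_\mp$ is compact, then:
\begin{enumerate}
\item every neighborhood of $\Delta_\pm$ contains $\varphi^{\pm n}K$ for all large $n$;
\item $|\varphi^{\pm n}\mu|/|\mu|\to\infty$ as $n\to\infty$, uniformly for $[\mu]\in K$.
\end{enumerate}
\end{theorem}

Property (1) is \emph{generalized north-south dynamics} from $\Delta_-$ to $\Delta_+$. Proposition \ref{same} shows that these simplices are the ones constructed in \cite{U}.

The fully irreducible case goes back to Martin \cite{Mar}. Lustig and Uyanik \cite{LU2} treated the case where $\varphi^{\pm1}$ have absolute train tracks, and Guerch \cite{Gu} proved a relative version of the general theorem. The proof in \cite{U} builds the simplices from completely split train tracks \cite{FH} and a frequency theorem for reducible substitutions \cite{LU1}. It then estimates the ``goodness'' of circuits in train tracks for $\varphi$ and $\varphi^{-1}$, and adapts the convergence estimates of \cite{LU2}.

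Our proof of Theorem \ref{dynamics} needs none of these, and no theory of Nielsen paths. Its only input from train track theory is the existence of relative train tracks and their basic splitting property \cite{BH}. The key step is that a current with bounded backward orbit has no illegal turns in its top stratum. If it had some, averaging would give an invariant current whose illegal turns never disappear, and a recurrent segment of that current would close up to a periodic conjugacy class. It follows quickly that $C_+$ is finite-dimensional and that $C_+\cap C_-=\{0\}$. Compactness does the rest. Brinkmann's theorem is not used; his flaring inequality is a consequence of (2).

For Theorem \ref{alternative} we apply B.~H.~Neumann's covering lemma to the vertices of $\Delta_\pm$. This replaces the existence theorems for fully irreducible elements, the co-surface graph and the subfactor projections used in \cite{U}.

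Several ideas are borrowed. Counting illegal turns is a standard device, used in \cite{BH,BFH97,Br,LU2}. The passage from absence of bounded orbits to uniform hyperbolicity is the principle of Sacker--Sell \cite{SS} and Ma\~n\'e \cite{Man}. An invariant measure is extracted from a failure of flaring in recent work on one-relator groups; see \cite[Section 4]{KM}. Proposition \ref{simplex} is related to the description of currents by graph towers in \cite{BHL}. As in \cite{U}, hyperbolicity of $E_\Gamma$ comes from the ``three out of four'' argument of \cite{Mo,BFH97,KL}.

We also recover the remaining result of \cite{U}.

\begin{corollary}\label{cor}
Suppose that $\varphi,\psi\in\Out(\FN)$ are atoroidal and have no common nontrivial power, and that $\varphi$ is fully irreducible. For all large $n$ and $m$, the group $\Gamma=\langle\varphi^n,\psi^m\rangle$ is free of rank two, its nontrivial elements are atoroidal, and $E_\Gamma$ is hyperbolic.
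\end{corollary}

\section{Preliminaries}

\subsection{Graphs and topological representatives}

A \emph{marked graph} is a finite connected graph $G$ without valence one vertices, with an identification $\pi_1G\cong\FN$. Edges have length one. Paths are reduced unless they are presented as concatenations, and $\bar w$ is the reverse of $w$. A \emph{circuit} is a nontrivial cyclically reduced loop. We identify circuits with nontrivial conjugacy classes. Sums over edges use one orientation of each edge.

A \emph{topological representative} of $\varphi$ is a homotopy equivalence $f:G\to G$ that induces $\varphi$ and sends vertices to vertices and edges to nontrivial paths. We write $f_\#\gamma$ for the tightened image of a path or circuit. For a circuit this is $\varphi\gamma$.

Bounded cancellation \cite{Co} will be needed only after Theorem \ref{dynamics} is proved. It gives a constant $C=C(f)\ge1$ with the following property. Given disjoint subpaths $w_i$ of a circuit $\gamma$, the paths $f_\#w_i$, with $C$ edges removed from each end, appear disjointly in $f_\#\gamma$.

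\subsection{Relative train track maps}

Consider a filtration $\emptyset=G_0\subset\dots\subset G_t=G$ by $f$-invariant subgraphs. The \emph{stratum} $H_r$ is the union of the edges of $G_r$ not in $G_{r-1}$. Its transition matrix counts how often the image of one edge of $H_r$ crosses another. We require each such matrix to be zero or irreducible. An irreducible stratum is \emph{EG} if its Perron--Frobenius eigenvalue exceeds $1$. Otherwise it is \emph{NEG}, and its matrix is a permutation matrix.

A \emph{turn} is a pair of directions at a vertex. It is \emph{illegal} if some iterate of $f$ identifies the two directions. A path or circuit is \emph{$r$-legal} if it lies in $G_r$ and takes no illegal turn with both directions in $H_r$.

\begin{theorem}[{\cite[Theorem 5.12 and Lemma 5.8]{BH}}]\label{rtt}
Every $\varphi\in\Out(\FN)$ has a filtered topological representative $f$ that is a relative train track map. For such a map, each EG stratum $H_r$ has the following properties.
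\begin{enumerate}
\item The image of an edge of $H_r$ begins and ends with edges of $H_r$. If $\beta\subset G_{r-1}$ is a nontrivial path with endpoints in $H_r$, then $f_\#\beta$ is nontrivial.
\item Let $\gamma$ be an $r$-legal path or circuit, and cut it into edges of $H_r$ and maximal subpaths in $G_{r-1}$. Then $f_\#\gamma$ is $r$-legal, and it is the concatenation, without cancellation, of the $f_\#$-images of these terms.
\end{enumerate}
\end{theorem}

By induction, (2) also holds for $f^n_\#$. In particular, for each edge $e\subset H_r$ the number of $H_r$-edges in $f^n_\#e$ tends to infinity.

\subsection{Geodesic currents}

We refer to \cite{Ka} for the basic facts recalled here. A \emph{current} is a locally finite Borel measure on $\partial^2\FN=\{(x,y)\in(\partial\FN)^2:x\ne y\}$ that is invariant under $\FN$ and the flip. It is \emph{ergodic} if it is nonzero and every invariant Borel set is null or conull. Non-proportional ergodic currents are mutually singular.

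In a marked graph, a current $\mu$ amounts to a system of \emph{weights} $\wt w\mu\ge0$, one for each nontrivial edge path $w$, such that
\begin{equation}\label{kirchhoff}
\wt w\mu=\wt{\bar w}\mu=\sum_{ew}\wt{ew}\mu=\sum_{we}\wt{we}\mu .
\end{equation}
The sums run over the reduced one-edge extensions of $w$. Convergence in $\Curr(\FN)$ is convergence of all weights. We regard a circuit $\gamma$ as a current, with $\wt w\gamma$ the number of occurrences of $w$ and $\bar w$ around $\gamma$. The action of $\Out(\FN)$ on circuits extends to a continuous linear action on currents.

The \emph{length} of $\mu$ is $|\mu|=\sum_e\wt e\mu$. The currents of length one form a compact metrizable space, which we identify with $\PCurr(\FN)$. By compactness, changing the graph or applying a fixed automorphism changes lengths by a bounded factor. Hence $C_\pm(\varphi)$ does not depend on $G$, is $\varphi$-invariant, and equals $C_\pm(\varphi^p)$ for $p\ge1$. Also $C_\pm(h\varphi h^{-1})=hC_\pm(\varphi)$.

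Counting occurrences also assigns weights $\wt w\sigma$ to a finite path $\sigma$. They satisfy \eqref{kirchhoff} up to an error of at most $2$. So if $|\sigma_n|\to\infty$, a subsequence of $\sigma_n/|\sigma_n|$ converges to a current of length one.

The weights of $\mu$ are the cylinder masses of a finite shift-invariant measure on bi-infinite edge paths. By \emph{Poincar\'e recurrence}, in almost every such path each finite subpath has positive weight and reappears infinitely often to the right.

\begin{lemma}\label{density}
Every current $\mu$ is a limit of non-negative linear combinations of circuits that use only edges and turns of positive $\mu$-weight.
\end{lemma}

\begin{proof}
The argument is standard. Fix $k\ge2$, and view each path of length $k$ as an arrow from its initial to its terminal subpath of length $k-1$. By \eqref{kirchhoff}, the weights form a circulation on this finite directed graph. A circulation is a sum of directed cycles with positive coefficients $c_i$. These cycles spell circuits $\gamma_i$, and $\frac12\sum c_i\gamma_i$ has the same weights as $\mu$ on all paths of length at most $k$. Let $k\to\infty$.
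\end{proof}

Fix a relative train track map for $\varphi$. The \emph{height} of $\mu$ is the least $r$ such that $G_r$ contains all edges of positive weight. We call $\mu$ \emph{$r$-legal} if all paths of positive weight are $r$-legal.

\begin{lemma}\label{height}
The action of $\varphi$ preserves height. If $\mu\ne0$ has height $r$, then $H_r$ is irreducible.
\end{lemma}

\begin{proof}
The fundamental groups of the components of $G_r$ form a free factor system $\calF$ with $\varphi\calF\sqsubset\calF$. Strictly descending chains of free factor systems are finite, so $\varphi\calF=\calF$. Thus $\varphi$ permutes the circuits in $G_r$ and, by Lemma \ref{density}, the currents of height at most $r$. If $H_r$ has zero matrix, then $f(G_r)\subset G_{r-1}$. In that case no circuit, and hence no current, has height $r$.
\end{proof}

\section{Dynamics of atoroidal automorphisms}

In this section $\varphi$ is atoroidal and $f:G\to G$ is a relative train track map for $\varphi$. Since $C_-(\varphi)=C_+(\varphi^{-1})$, we state most results for $C_+$ only.

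\subsection{Invariant currents and legal structure}

Fix an irreducible stratum $H_r$. A \emph{mark} of a path or circuit in $G_r$ is an interior point at which it
\begin{itemize}
\item takes an illegal turn with both directions in $H_r$, if $H_r$ is EG;
\item passes the midpoint of an edge of $H_r$, if $H_r$ is NEG.
\end{itemize}
In the NEG case we parametrize $f$ so that it permutes these midpoints, and we allow paths to end at them. In both cases,
\begin{equation}\label{nomarks}
\text{if a path $\alpha\subset G_r$ has no marks, then $f_\#\alpha$ has no marks.}
\end{equation}
For an EG stratum this is Theorem \ref{rtt}(2). For an NEG stratum it holds because no other point of $G_r$ is sent to one of the midpoints.

The number $m(\gamma)$ of marks of a circuit is a fixed finite sum of weights of $\gamma$. The same sum defines a continuous linear function $m$ on currents.

\begin{lemma}[Closing lemma]\label{closing}
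Let $\nu$ be a current of height at most $r$. Then $m(\varphi\nu)\le m(\nu)$. If $\varphi\nu=\nu$, then $m(\nu)=0$.
\end{lemma}

\begin{proof}
Let $\gamma\subset G_r$ be a circuit and let $n\ge1$. If $\gamma$ has no marks, then neither has $\varphi^n\gamma$, and the inequalities below are trivial for $\gamma$. Otherwise cut $\gamma$ at its marks into \emph{pieces} $\alpha_i$, indexed modulo $m(\gamma)$. Put $\beta_i=f^n_\#\alpha_i$.

Tighten the cyclic concatenation of the $\beta_i$ by successive cancellations, in any order. What remains of $\beta_i$ is a subpath $\beta_i'$. Say that $\alpha_i$ \emph{survives} if $\beta_i'$ is nontrivial. By \eqref{nomarks}, every mark of $\varphi^n\gamma$ is at a junction of two nontrivial remainders. So at least $m(\varphi^n\gamma)$ pieces survive. In particular $m(\varphi\gamma)\le m(\gamma)$, and Lemma \ref{density} gives the first assertion.

If $\alpha_i$ and $\alpha_{i+1}$ both survive, then the end of $\beta_i$ and the beginning of $\beta_{i+1}$ cancel only against each other. The segment cancelled there is the longest common initial segment of $\bar\beta_i$ and $\beta_{i+1}$. Thus it depends only on $n$ and on the two paths $\alpha_i,\alpha_{i+1}$.

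Now suppose that $\varphi\nu=\nu$ and $m(\nu)>0$. By Poincar\'e recurrence there is an edge path $w$ with $\wt w\nu>0$ in which consecutive marks bound pieces $a_0,a_1,\dots,a_{k+1}$ such that
\[
k\ge1,\qquad a_k=a_0,\qquad a_{k+1}=a_1 .
\]
Then $g=a_1\cdots a_k$ is a circuit. We claim that for all circuits $\gamma\subset G_r$ and all $n\ge1$,
\begin{equation}\label{count}
\Big(\wt w\gamma-(k+2)\big(m(\gamma)-m(\varphi^n\gamma)\big)\Big)\,|\varphi^ng|\;\le\;k\,|\varphi^n\gamma| .
\end{equation}

Each occurrence of $w$ or $\bar w$ in $\gamma$ gives a \emph{window} of $k+2$ consecutive pieces, reading $a_0,\dots,a_{k+1}$ in one of the two directions. Different occurrences give windows with different starting indices, since no nontrivial path is its own reverse. So each piece lies in at most $k+2$ windows, and among the middle $k$ pieces of at most $k$ windows. (We count with multiplicity if a window wraps around $\gamma$.) At most $m(\gamma)-m(\varphi^n\gamma)$ pieces fail to survive. Hence the first factor in \eqref{count} is a lower bound for the number of windows in which all pieces survive.

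Consider such a window, oriented and indexed so that $\alpha_i=a_i$ for $0\le i\le k+1$. Because $(\alpha_0,\alpha_1)=(\alpha_k,\alpha_{k+1})$, the same segment $\tau$ is cancelled at its first and last junctions. Therefore
\[
\beta_1\cdots\beta_k\simeq\tau\,\beta_1'\cdots\beta_k'\,\bar\tau .
\]
So $\beta_1'\cdots\beta_k'$ is a loop in the class $\varphi^ng$, and $|\beta_1'|+\dots+|\beta_k'|\ge|\varphi^ng|$. Summing over these windows proves \eqref{count}.

For fixed $n$, both sides of \eqref{count} are continuous and linear in $\gamma$. By Lemma \ref{density} we may replace $\gamma$ by $\nu$. As $\nu$ is invariant, we get
\[
\wt w\nu\,|\varphi^ng|\le k|\nu|\qquad\text{for all }n\ge1 .
\]
There are only finitely many circuits of bounded length, so $g$ is periodic. This contradicts atoroidality.
\end{proof}

\begin{proposition}\label{legal}
If a nonzero current $\mu\in C_+$ has height $r$, then $H_r$ is EG and $\mu$ is $r$-legal.
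\end{proposition}

\begin{proof}
By Lemma \ref{height}, $H_r$ is irreducible and all $\varphi^{-j}\mu$ have height $r$. The averages $\nu_n=\frac1n\sum_{j=1}^{n}\varphi^{-j}\mu$ have bounded length, so a subsequence converges to a current $\nu$ of height at most $r$. Since $\varphi\nu_n-\nu_n=(\mu-\varphi^{-n}\mu)/n\to0$, we have $\varphi\nu=\nu$. The first part of Lemma \ref{closing} gives $m(\mu)\le m(\nu_n)$, and the second then gives $m(\mu)\le m(\nu)=0$. If $H_r$ were NEG, this would contradict the definition of height. So $H_r$ is EG, and $m(\mu)=0$ says that $\mu$ is $r$-legal.
\end{proof}

\subsection{The simplex of attraction}

Choose one sequence $n_i\to\infty$ along which $f^{n}_\#e/|f^{n}_\#e|$ converges for every edge $e$ of every EG stratum. Call the limit currents $\mu_e$.

\begin{proposition}\label{simplex}
The cone $C_+$ has the following properties.
\begin{enumerate}
\item $C_+\cap C_-=\{0\}$.
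\item Every element of $C_+$ is a non-negative linear combination of the $\mu_e$.
\item $C_+$ is the cone spanned by finitely many mutually singular ergodic currents.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H_r$ be EG and let $\gamma$ be an $r$-legal circuit. By Theorem \ref{rtt}, $\varphi^n\gamma$ consists of $\wt e\gamma$ copies of $f^n_\#e$ or its reverse for each edge $e\subset H_r$, together with paths in $G_{r-1}$. By Lemma \ref{density}, every $r$-legal current $\nu$ therefore satisfies
\begin{equation}\label{tiles}
\wt w{\varphi^n\nu}\ge\sum_{e\subset H_r}\wt e\nu\,\wt w{f^n_\#e}
\end{equation}
for all paths $w$, with equality when $w$ is an edge of $H_r$.

Let $\mu\in C_+$ be nonzero, of height $r$. By Proposition \ref{legal}, we may use \eqref{tiles} for any $\nu$ in the orbit of $\mu$. Taking $\nu=\mu$ and summing over edges $w$ gives
\[
|\varphi^n\mu|\ge\sum_{e\subset H_r}\wt e\mu\,|f^n_\#e|\longrightarrow\infty .
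\]
This proves (1).

Taking $\nu=\varphi^{-n}\mu$ gives
\[
\wt w\mu\ge\sum_{e\subset H_r}c_{e,n}\frac{\wt w{f^n_\#e}}{|f^n_\#e|},
\qquad c_{e,n}=\wt e{\varphi^{-n}\mu}\,|f^n_\#e| .
\]
Summing over edges $w$ shows that $\sum_e c_{e,n}\le|\mu|$. Pass to a subsequence of $(n_i)$ along which each $c_{e,n}$ has a limit $c_e$. Then
\[
\mu'=\mu-\sum_{e\subset H_r}c_e\mu_e
\]
has non-negative weights, so it is a current. It has height less than $r$, by the equality case of \eqref{tiles}. It lies in $C_+$, because $|\varphi^{-n}\mu'|\le|\varphi^{-n}\mu|$. Induction on height proves (2).

Mutually singular nonzero currents are linearly independent. By (2), we can therefore choose such a family $\mu_1,\dots,\mu_d$ in $C_+$ with $d$ maximal. Any current dominated by an element of $C_+$ lies in $C_+$. So each $\mu_i$ is ergodic, since otherwise we could split it and increase $d$. For the same reason, no $\mu\in C_+$ has a nonzero singular part with respect to $\mu_1+\dots+\mu_d$. The density of $\mu$ is invariant, hence constant almost everywhere for each $\mu_i$. Thus $\mu$ is a non-negative combination of the $\mu_i$. Conversely, all such combinations lie in $C_+$.
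\end{proof}

\subsection{North-south dynamics}

\begin{lemma}\label{maximum}
There are constants $M,L\ge1$ such that every nonzero current $\mu$ satisfies
\begin{gather}
|\mu|<\max_{|j|\le M}|\varphi^j\mu|,\label{nomax}\\
|\varphi^i\mu|\le L\max\{|\mu|,|\varphi^n\mu|\}\qquad\text{whenever }0\le i\le n.\label{convex}
\end{gather}
\end{lemma}

\begin{proof}
By Proposition \ref{simplex}(1), the open sets $\{[\mu]:|\varphi^j\mu|>|\mu|\}$, $j\in\ZZ$, cover $\PCurr(\FN)$. A finite subcover gives \eqref{nomax}. Consequently the largest of $|\mu|,|\varphi\mu|,\dots,|\varphi^n\mu|$ occurs within $M$ steps of an end of the list. So \eqref{convex} holds for any $L$ such that $|\varphi^j\nu|\le L|\nu|$ for all $\nu$ and all $|j|\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dynamics}]
By Proposition \ref{simplex}, $\Delta_\pm$ are disjoint invariant simplices with ergodic vertices, so far possibly empty. By symmetry it is enough to prove (1) and (2) for the upper signs. Let $K$ be a compact set of currents of length one, disjoint from $\Delta_-$.

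If (2) fails, there are $D\ge1$, $n_k\to\infty$ and $\mu_k\in K$ with $|\varphi^{n_k}\mu_k|\le D$. We may assume that $\mu_k\to\mu\in K$. By \eqref{convex}, $|\varphi^i\mu_k|\le LD$ for $0\le i\le n_k$. Hence $|\varphi^i\mu|\le LD$ for all $i\ge0$. So $\mu\in C_-$, a contradiction.

If (1) fails, there are an open set $U\supset\Delta_+$, integers $n_k\to\infty$ and $\mu_k\in K$ such that
\[
\nu_k=\varphi^{n_k}\mu_k/|\varphi^{n_k}\mu_k|\notin U .
\]
We may assume that $\nu_k\to\nu\notin U$. By (2), $|\varphi^{n_k}\mu_k|\ge|\mu_k|$ for large $k$. Then \eqref{convex} gives $|\varphi^{-j}\nu_k|\le L$ for $0\le j\le n_k$. Hence $|\varphi^{-j}\nu|\le L$ for all $j\ge0$. So $\nu\in\Delta_+\subset U$, a contradiction.

Finally, $\PCurr(\FN)$ is infinite-dimensional, so it has a point outside $\Delta_-$. Applying (1) to that point shows that $\Delta_+\neq\emptyset$.
\end{proof}

\subsection{Limit frequencies}

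In \cite{U} the simplex of attraction is spanned by the limits of $f^n_\#\sigma/|f^n_\#\sigma|$. There $f$ is a completely split relative train track map for a power of $\varphi$, and $\sigma$ runs over its expanding splitting units. These are paths whose iterates have length tending to infinity, and they include all EG edges. The next statement therefore identifies that simplex with $\Delta_+$. It is not used elsewhere.

\begin{proposition}\label{same}
Let $f$ be a relative train track map for a positive power of $\varphi$. Let $\Sigma$ be a set of edge paths that contains all EG edges and satisfies $|f^n_\#\sigma|\to\infty$ for each $\sigma\in\Sigma$. Then $C_+$ is the cone spanned by the accumulation points of the sequences $f^n_\#\sigma/|f^n_\#\sigma|$, $\sigma\in\Sigma$.
\end{proposition}

\begin{proof}
We may assume that $f$ represents $\varphi$. One inclusion is Proposition \ref{simplex}(2). For the other, fix $\sigma\in\Sigma$ and write $\sigma_n=f^n_\#\sigma$ and $\ell_n=|\sigma_n|$. Every path extends to a circuit by adding boundedly many edges. So bounded cancellation shows that if $b_k\to\infty$ and $\sigma_{n_k}/b_k\to\nu$, then $\sigma_{n_k+j}/b_k\to\varphi^j\nu$ for each $j\ge0$.

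It follows that $\ell_n<\max_{|j|\le M}\ell_{n+j}$ for all large $n$. Otherwise, take a limit $\nu$ of $\sigma_{n-M}/\ell_{n-M}$ along exceptional values of $n$; then $\varphi^M\nu$ violates \eqref{nomax}. Since $\ell_n\to\infty$, for large $n$ the maximum of $\ell_0,\dots,\ell_n$ is thus among the last $M$ terms. As $f$ lifts to a quasi-isometry, there is $D$ such that $\ell_i\le D\ell_n$ for all large $n$ and all $i\le n$.

Now let $\sigma_{n_k}/\ell_{n_k}\to\mu$ and fix $j\ge0$. A subsequence of $\sigma_{n_k-j}/\ell_{n_k}$ converges to a current $\nu$ with $|\nu|\le D$ and $\varphi^j\nu=\mu$. Hence $\mu\in C_+$.
\end{proof}

\section{Hyperbolic extensions of free groups}

A \emph{lamination} is a nonempty closed subset of $\partial^2\FN$ invariant under $\FN$ and the flip. We view its leaves as bi-infinite paths in a marked graph. Every lamination contains a minimal one, and a minimal lamination is the support of an ergodic current. A free factor $A$ \emph{carries} a lamination if each leaf has a translate in $\partial^2A$. Free factors are malnormal, so currents and laminations carried by $A$ can be regarded as currents and laminations of $A$. This identification respects the action of the stabilizer of $A$, and it changes lengths by a bounded factor.

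We use the following four results.
\begin{enumerate}
\item[(A)] Given a $\varphi$-invariant nontrivial free factor $B$, the map in Theorem \ref{rtt} can be chosen so that some $G_s$ has exactly one noncontractible component, with fundamental group $B$ \cite[Section 2.6]{BFH00}.
\item[(B)] Let $\psi$ be \emph{fully irreducible}, meaning that it has no proper nontrivial periodic free factor. Then $\psi$ has a relative train track map $f$ with a single stratum, which is EG \cite{BH}. The lines all of whose finite subpaths occur in paths $f^n(e)$ form a minimal lamination $\Lambda_\psi$. Its stabilizer contains $\psi$ and is virtually cyclic \cite[Section 1 and Theorem 2.14]{BFH97}.
\item[(C)] An element of $\IA_N(\ZZ/3)$ fixes each of its periodic conjugacy classes of free factors \cite[Part II, Theorem 3.1]{HM}.
\item[(D)] Let $\Phi,\Psi\in\Aut(\FN)$. Suppose that the word length of every sufficiently long element is at least doubled by three of $\Phi,\Phi^{-1},\Psi,\Psi^{-1}$. Then the associated group $\FN\rtimes F_2$ is hyperbolic. This is the case of the combination theorem \cite{BF} used in \cite{Mo} and \cite[Theorem 5.2]{BFH97}.
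\end{enumerate}
If $\psi$ in (B) is atoroidal, then Proposition \ref{simplex}(2) and minimality show that every nonzero current in $C_+(\psi)$ has support $\Lambda_\psi$.

\begin{definition}
Following \cite{U}, we call atoroidal elements $\varphi$ and $\psi$ \emph{independent} if the four simplices $\Delta_\pm(\varphi)$, $\Delta_\pm(\psi)$ are pairwise disjoint. Since the vertices are ergodic, it is equivalent that no two of the simplices share a vertex.
\end{definition}

The next two lemmas lead from any vertex of $\Delta_+$ to a fully irreducible restriction.

\begin{lemma}\label{support}
Let $\varphi$ be atoroidal. If $\mu\in C_+$ and $\supp\nu\subset\supp\mu$, then $\nu\in C_+$.
\end{lemma}

\begin{proof}
We may take $\mu$ to be the sum of the vertices of $\Delta_+$. The projective currents supported in $\supp\mu$ then form a compact $\varphi$-invariant set $K$. If $K$ misses $\Delta_-$, then Theorem \ref{dynamics}(1) gives $K\subset\Delta_+$, as required.

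Suppose that $[\nu]\in K\cap\Delta_-$. Let $h$ be a relative train track map for $\varphi^{-1}$, and let $r$ be the height of $\nu$ for $h$. By Proposition \ref{legal}, $H_r$ is EG and $\nu$ is $r$-legal. Choose $p$ so that $h^p_\#e$ has at least three $H_r$-edges for each edge $e\subset H_r$. Let $C$ be a cancellation constant for $h^p$. By recurrence, some $r$-legal path $w$ with at least $2C$ edges in $H_r$ has positive $\nu$-weight, and hence positive $\mu$-weight.

An $r$-legal subpath of a circuit $\gamma$ with $q\ge2C$ edges in $H_r$ yields an $r$-legal subpath of $\varphi^{-p}\gamma$ with at least $3q-2C\ge2q$ such edges. Disjoint subpaths yield disjoint subpaths. If $|\gamma|\ge|w|$, then $\gamma$ contains at least $\wt w\gamma/(2|w|)$ disjoint copies of $w$ or $\bar w$. Iterating, we get
\[
|\varphi^{-pn}\gamma|\ge\frac{2^n}{2|w|}\wt w\gamma .
\]
This extends to shorter circuits by taking powers, and to currents by Lemma \ref{density}. Applied to $\mu$, it contradicts $\mu\in C_+$.
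\end{proof}

\begin{lemma}\label{iwip}
Let $\psi$ be an atoroidal outer automorphism of a finitely generated free group $A$. Suppose that some nonzero $\nu\in C_+(\psi)$ has minimal support $\Lambda$, and that no proper free factor of $A$ carries $\Lambda$. Then $\psi$ is fully irreducible.
\end{lemma}

\begin{proof}
There are no atoroidal elements in rank one or two, so Section 3 applies to $\psi$. Suppose that $B$ is a proper nontrivial periodic free factor. After passing to a power, $\psi$ preserves $B$ and each vertex of $\Delta_+(\psi)$, and hence $\Lambda$. Choose $f:G\to G$ and $G_s$ as in (A), and let $r$ be the height of $\nu$. Since $B$ does not carry $\Lambda$, we have $r>s$. So $G_{r-1}$ contains a circuit. By Proposition \ref{legal}, $H_r$ is EG and the leaves of $\Lambda$ are $r$-legal.

Let $P$ be the set of nontrivial maximal subpaths of leaves that lie in $G_{r-1}$. By minimality no leaf lies in $G_{r-1}$, so by compactness $P$ is a finite set of finite paths. Theorem \ref{rtt} gives $f_\#P\subset P$. Thus a closed concatenation of paths from $P$ has iterates of bounded length. It is null-homotopic, since $\psi$ is atoroidal.

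In each component $X$ of $G_{r-1}$ we can therefore choose paths $\tau_v$ from a base point to the vertices $v$ so that $\tau_u\beta\bar\tau_v$ is null-homotopic whenever $\beta\in P$ runs from $u$ to $v$. Indeed, choose $\tau_v$ arbitrarily for one vertex in each class of vertices connected by $P$, and extend along paths of $P$.

Send each edge $e\subset X$ from $u$ to $v$ to the element $\tau_ue\bar\tau_v$ of $\pi_1X$. This defines a homotopy equivalence from $X$ to a rose, under which the paths of $P$ become null-homotopic. Replacing each $X$ by its rose gives a new marked graph, in which the leaves of $\Lambda$ avoid all the petals. There is at least one petal. So the minimal lamination $\Lambda$ lies in a connected subgraph of smaller rank, and a proper free factor carries it. This is a contradiction.
\end{proof}

\begin{lemma}\label{independent}
Let $\varphi\in\calH$ be atoroidal. Either conclusion (1) of Theorem \ref{alternative} holds, or $\varphi$ and $h\varphi h^{-1}$ are independent for some $h\in\calH$.
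\end{lemma}

\begin{proof}
Let $V$ be the finite set of vertices of $\Delta_+$ and $\Delta_-$. If no conjugate $h\varphi h^{-1}$ is independent of $\varphi$, then $hV\cap V\ne\emptyset$ for all $h\in\calH$. Thus $\calH$ is a finite union of cosets of stabilizers of points of $V$. Neumann's lemma \cite{Ne} says that a group is never a finite union of cosets of infinite index subgroups. So some $[\mu]\in V$ has finite $\calH$-orbit. Replacing $\varphi$ by $\varphi^{-1}$ if necessary, we assume that $[\mu]\in\Delta_+$.

By Lemma \ref{support}, the ergodic projective currents supported in $\supp\mu$ are vertices of $\Delta_+$. The stabilizer of $[\mu]$ permutes them, so they too have finite $\calH$-orbits. Choose one of them, $[\nu]$, whose support $\Lambda$ is minimal.

Let $A$ be a free factor of least rank carrying $\Lambda$. It is unique up to conjugacy: if two factors carry $\Lambda$, then suitable conjugates intersect in a free factor that carries one leaf, and hence all of $\Lambda$. So $A$ has finite $\calH$-orbit, and by (C) it is $\calH_0$-invariant.

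A positive power of $\varphi$ restricts to an atoroidal $\psi\in\Out(A)$ with $\nu\in C_+(\psi)$. By Lemma \ref{iwip}, $\psi$ is fully irreducible, and so $\Lambda=\Lambda_\psi$. A finite index subgroup of $\calH_0$ preserves $\Lambda$. By (B), the image of $\calH_0$ in $\Out(A)$ is virtually cyclic. Finally, choose a minimal nontrivial $\calH_0$-invariant free factor $A'\le A$. The image of $\calH_0$ in $\Out(A')$ is a quotient of its image in $\Out(A)$, so it is also virtually cyclic.
\end{proof}

\begin{proposition}\label{pingpong}
Let $\varphi$ and $\psi$ be independent atoroidal elements. For all large $n$ and $m$, the elements $\varphi^n,\psi^m$ freely generate a group $\Gamma$ whose nontrivial elements are atoroidal, and $E_\Gamma$ is hyperbolic.
\end{proposition}

\begin{proof}
Measure lengths in a rose. Choose pairwise disjoint open neighborhoods of the four simplices, and apply Theorem \ref{dynamics}(2) to their complements. A projective current lies in at most one of the neighborhoods. So for all large $n,m$ and every $\mu\neq0$,
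\begin{equation}\label{threefour}
|s\mu|\ge3|\mu|\quad\text{for at least three of the four symbols }s\in\{\varphi^{\pm n},\psi^{\pm m}\}.
\end{equation}

Suppose that a nonempty cyclically reduced word $s_k\cdots s_1$ in these symbols fixes a circuit $\gamma_0$. Put $\gamma_i=s_i\gamma_{i-1}$, with indices modulo $k$, and choose $i$ with $|\gamma_i|$ maximal. Neither of the distinct symbols $s_i^{-1}$ and $s_{i+1}$ lengthens $\gamma_i$, contrary to \eqref{threefour}. Hence no nontrivial word fixes a circuit. So $\Gamma$ is free of rank two and its nontrivial elements are atoroidal. Lifts $\Phi,\Psi$ of $\varphi^n,\psi^m$ then identify $E_\Gamma$ with $\FN\rtimes F_2$.

Given a reduced word $x$, choose a letter $a$ such that $xa$ is cyclically reduced. By \eqref{threefour}, three of the four $\Theta\in\{\Phi^{\pm1},\Psi^{\pm1}\}$ satisfy $|\Theta(x)|+|\Theta(a)|\ge3|x|$ in word length. The terms $|\Theta(a)|$ are bounded, so $|\Theta(x)|\ge2|x|$ once $x$ is long enough. By (D), $E_\Gamma$ is hyperbolic.
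\end{proof}

\begin{proof}[Proof of Theorem \ref{alternative}]
Combine Lemma \ref{independent} with Proposition \ref{pingpong}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that a vertex of $\Delta_\pm(\varphi)$ is also a vertex of one of the simplices of $\psi$. Its support is $\Lambda_{\varphi^{\pm1}}$, and a positive power of $\psi$ preserves it. By (B), $\varphi$ and $\psi$ have a common nontrivial power, contrary to hypothesis. So they are independent, and Proposition \ref{pingpong} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHL} N.~B\'edaride, A.~Hilion and M.~Lustig, \emph{Graph towers, laminations and their invariant measures}, arXiv:1503.08000.

\bibitem{BF} M.~Bestvina and M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992), 85--101; addendum and correction, 43 (1996), 783--788.

\bibitem{BFH97} M.~Bestvina, M.~Feighn and M.~Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. 7 (1997), 215--244.

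\bibitem{BFH00} M.~Bestvina, M.~Feighn and M.~Handel, \emph{The Tits alternative for $\Out(F_n)$ I}, Ann. of Math. 151 (2000), 517--623.

\bibitem{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992), 1--51.

\bibitem{Br} P.~Brinkmann, \emph{Hyperbolic automorphisms of free groups}, Geom. Funct. Anal. 10 (2000), 1071--1089.

\bibitem{CU} M.~Clay and C.~Uyanik, \emph{Atoroidal dynamics of subgroups of $\Out(F_N)$}, arXiv:1901.02071.

\bibitem{Co} D.~Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra 111 (1987), 453--456.

\bibitem{DT} S.~Dowdall and S.~J.~Taylor, \emph{Hyperbolic extensions of free groups}, Geom. Topol. 22 (2018), 517--570.

\bibitem{FH} M.~Feighn and M.~Handel, \emph{The recognition theorem for $\Out(F_n)$}, Groups Geom. Dyn. 5 (2011), 39--106.

\bibitem{Gh} P.~Ghosh, \emph{Relative hyperbolicity of free-by-cyclic extensions}, arXiv:1802.08570.

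\bibitem{GG} P.~Ghosh and F.~G\"ultepe, \emph{Relative hyperbolicity of free extensions of free groups}, arXiv:2307.09674.

\bibitem{Gu} Y.~Guerch, \emph{North-South type dynamics of relative atoroidal automorphisms of free groups on a relative space of currents}, arXiv:2203.04112.

\bibitem{HM} M.~Handel and L.~Mosher, \emph{Subgroup decomposition in $\Out(F_n)$}, Mem. Amer. Math. Soc. 264 (2020), no.~1280.

\bibitem{Ka} I.~Kapovich, \emph{Currents on free groups}, Contemp. Math. 394 (2006), 149--176.

\bibitem{KL} I.~Kapovich and M.~Lustig, \emph{Ping-pong and Outer space}, J. Topol. Anal. 2 (2010), 173--201.

\bibitem{KM} O.~Kharlampovich and A.~Miasnikov, \emph{CSA one-relator groups and toral relative hyperbolicity}, arXiv:2612.22503.

\bibitem{LU1} M.~Lustig and C.~Uyanik, \emph{Perron--Frobenius theory and frequency convergence for reducible substitutions}, Discrete Contin. Dyn. Syst. 37 (2017), 355--385.

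\bibitem{LU2} M.~Lustig and C.~Uyanik, \emph{North-South dynamics of hyperbolic free group automorphisms on the space of currents}, arXiv:1509.05443.

\bibitem{Man} R.~Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and hyperbolic manifolds}, Trans. Amer. Math. Soc. 229 (1977), 351--370.

\bibitem{Mar} R.~Martin, \emph{Non-uniquely ergodic foliations of thin type, measured currents and automorphisms of free groups}, Ph.D. thesis, UCLA, 1995.

\bibitem{Mo} L.~Mosher, \emph{A hyperbolic-by-hyperbolic hyperbolic group}, Proc. Amer. Math. Soc. 125 (1997), 3447--3455.

\bibitem{Ne} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{SS} R.~J.~Sacker and G.~R.~Sell, \emph{Existence of dichotomies and invariant splittings for linear differential systems I}, J. Differential Equations 15 (1974), 429--458.

\bibitem{U} C.~Uyanik, \emph{Hyperbolic extensions of free groups from atoroidal ping-pong}, Algebr. Geom. Topol. 19 (2019), 1385--1411; arXiv:1711.07923.

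\end{thebibliography}

\end{document}
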